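\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Fam}{\mathrm{Fam}}
\newcommand{\Span}{\mathrm{Span}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\fr}{\mathrm{fr}}
\newcommand{\ten}{\otimes}
\newcommand{\tto}{\Rightarrow}
\newcommand{\maps}{\colon}
\newcommand{\qed}{\hfill $\Box$ \medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\begin{center}
{\bf 2-Tangles with Tangential Structure:\\ The Tangle Hypothesis for Surfaces}\\[0.3cm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We prove the tangle hypothesis for surfaces, at the level of weak
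2-categories and in every codimension $k\ge 1$: framed 2-tangles in $k+2$
dimensions form the free $k$-tuply monoidal 2-category with duals on one
object. We also give the universal property of 2-tangles with an arbitrary
tangential structure. Baez and Langford treated unframed unoriented
2-tangles in 4 dimensions, with targets carrying a strict $*$-structure. We
need no such structure, and in their case a single equation replaces the
movie moves. For oriented 2-tangles in 4 dimensions, an object and two
2-morphisms determine an invariant with no equations to check. The proof
combines Cerf theory with the theorem of Ayala and Francis on 1-tangles.
\end{abstract}

\section{Introduction}

A recurring lesson of quantum topology is that a complicated geometric
object can have a simple universal property. Tangles in 3 dimensions are the
standard example. Framed oriented tangles form the free ribbon category on
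one object \cite{Shum}, so to get a knot invariant one need not check
Reidemeister moves. It is enough to point at an object in a suitable
category.

Baez and Dolan \cite{BD} conjectured that this happens in all dimensions.
Their `tangle hypothesis' says that framed $n$-tangles in $n+k$ dimensions
form the free $k$-tuply monoidal weak $n$-category with duals on one object.
We use the precise form given to it by Hopkins and Lurie
\cite[Section 4.4]{Lurie}. Here `having duals' is a property: objects have
duals and morphisms have adjoints. A `framing' is a nullhomotopy of the Gauss
map. Orientations, normal framings, and the absence of any structure are
other `tangential structures', each of which should have a universal property
of its own.

For $n=1$, Ayala and Francis \cite{AF} have proved the framed statement in
every codimension, even for $(\infty,1)$-categories. For $n=2$,
Schommer-Pries \cite{SP} and Pstr\k{a}gowski \cite{P} have settled the
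symmetric monoidal case, where the codimension is too large for knotting to
occur. For surfaces in 4-space the basic result is due to Baez and Langford
\cite{BL}. Checking thirty movie moves of Carter, Rieger and Saito
\cite{CRS}, they showed that unframed unoriented 2-tangles are free on an
`unframed self-dual object' among semistrict braided monoidal 2-categories
with certain involutive dualities $*$. They left the framed and oriented
cases open. In general dimension there is Lurie's outline of a proof
\cite{Lurie}, a proof conditional on a conjecture about factorization homology
\cite{AF0}, and a proof for a geometrically defined kind of $n$-category
\cite{SW}. We know of no complete proof for ordinary weak 2-categories when
$k=1,2$ or $3$.

Here we prove the hypothesis for $n=2$, for every $k\ge1$, and for every
tangential structure. If $\C$ is a $k$-tuply monoidal 2-category with duals,
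we construct a bundle over the Grassmannian of 2-planes in $\R^{k+2}$ whose
fiber is the 2-groupoid of objects of $\C$. A tangential structure is a space
$X$ over this Grassmannian. Theorem \ref{main} says that functors from
$X$-structured 2-tangles to $\C$ are the same as sections of the bundle over
$X$. For framings $X$ is a point, so a functor is just an object. Table 1
shows what the theorem gives in 4 dimensions.

\begin{center}
{\small
\begin{tabular}{|l|l|c|} \hline
2-tangles & data besides an object & equations \\ \hline
framed & none & 0 \\
oriented & two 2-morphisms & 0 \\
normally framed & one 2-isomorphism & 1 \\
unframed, unoriented & a self-duality and two 2-morphisms & 1 \\ \hline
\end{tabular}}\\[0.5em]
Table 1. Functors out of 2-tangles in 4 dimensions
\end{center}

\noindent The equation in the third row comes from the framed Reidemeister I
move, whose unitarity Baez and Langford were unable to deduce from their
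axioms. We show that in our setting it is the only equation needed, and that
it cannot be omitted.

Our strategy is to build 2-tangles from 1-tangles by attaching handles, and to
show that the birth of a circle determines all the other handles. This idea,
and the argument that passes from one adjunction to the next, come from
Lurie's outline \cite[Sections 3.1 and 3.4]{Lurie}. For abstract oriented
cobordisms, presentations by handles were worked out by Juh\'asz \cite{J} and
Ha\"ioun \cite{H}. The latter also proves that an extension is determined by
its 0-handle, and reports related work of Reutter and Walker. Our handles are
embedded, carry tangential structure, and can be linked with the rest of the
tangle. We also show that every nondegenerate choice of 0-handle does extend.
The one deep result we quote is the theorem of Ayala and Francis. We never use
movie moves.

The targets throughout are 2-categories, and our universal properties hold up
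to equivalence. We prove nothing about $(\infty,2)$-categories, or about
functors that strictly preserve a $*$-structure.

Section 2 describes the 2-category $\T^X$ of structured 2-tangles and shows
that it has duals. Section 3 extends the theorem of Ayala and Francis to
structured 1-tangles. Section 4 determines the extensions of a functor from
1-tangles to 2-tangles. Section 5 assembles these results into the universal
property, and Section 6 works out Table 1.

\section{A Description of Structured 2-Tangles}

\subsection{2-Categories with duals}

Fix $k\ge1$. All our 2-categories are weak, and when convenient we regard them
as complete 2-fold Segal spaces. A {\it $k$-tuply monoidal} 2-category is an
algebra for the little $k$-cubes operad in the $\infty$-category of
2-categories. This means monoidal, braided, sylleptic or symmetric when
$k=1$, $2$, $3$ or $k \ge 4$, respectively \cite{St}. A configuration of $r$
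little cubes gives an operation $\mu\maps\C^r\to\C$. Two cubes side by side in
the last coordinate give the tensor product $\ten$, with unit $I$.

We write $\Fun(\mathcal A,\C)$ for the space of $k$-tuply monoidal functors,
and $\C^\sim$ for the 2-groupoid of objects and equivalences in $\C$, viewed as
a space. As in \cite{BL}, the composite of $f\maps A\to B$ and $g\maps B\to C$
is $fg$, horizontal composition is juxtaposition, and vertical composition is
a dot. We suppress coherence isomorphisms.

\begin{defn}
Morphisms $i\maps I\to A\ten B$ and $e\maps B\ten A\to I$ are {\rm inverse} if
$(i\ten A)(A\ten e)\cong 1_A$ and $(B\ten i)(e\ten B)\cong 1_B$. We then call
each of them {\rm nondegenerate}, and say that $A$ and $B$ are {\rm dual}. We
say $\C$ {\rm has duals} if every object has a dual on each side and every
1-morphism has a left and a right adjoint.
\end{defn}

From now on $\C$ is a $k$-tuply monoidal 2-category with duals. We use three
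standard facts.

\begin{enumerate}
\item[(A)] Given $f$, the space of pairs $(g,\eta)$ with $\eta\maps1\tto fg$
the unit of an adjunction $f\dashv g$ is contractible. For such a pair, the
following maps are bijective:
\[ \Hom(gp,q)\to\Hom(p,fq),\qquad \alpha\mapsto(\eta p)\cdot(f\alpha), \]
\[ \Hom(pf,q)\to\Hom(p,qg),\qquad \alpha\mapsto(p\eta)\cdot(\alpha g). \]
\item[(B)] Given $A$, the space of pairs $(B,i)$ with $i\maps I\to A\ten B$
nondegenerate is contractible, and likewise for nondegenerate
$e'\maps A\ten B\to I$ \cite[Section 4.6.1]{HA}. For such $e'$, the functor
$p\mapsto(A\ten p)(e'\ten A)$ from $\Hom(I,B\ten A)$ to $\Hom(A,A)$ is an
equivalence.
\item[(C)] If $i$ and $e$ are inverse, so are their right adjoints. To see
this, take right adjoints of the two defining isomorphisms.
\end{enumerate}

A {\it covering} of a space will mean a functor from its fundamental groupoid
to sets. Sections and maps of coverings are {\it continuous} if they commute
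with transport along paths. Thus an equation between continuous sections need
only be checked at one point of each component. A section over a subspace
$Y'\subset Y$ extends uniquely if $(Y,Y')$ is 1-connected. A section of a
pulled-back covering descends along any fibration with connected fibers.

\subsection{The 2-category $\T^X$}

We give $\R^{k+2}$ coordinates $x_1,\dots,x_{k-1},y,z,t$, and call $z$
{\it height} and $t$ {\it time}. Pictures are read with $z$ increasing
downwards. Let $G$ be the Grassmannian of 2-planes in $\R^{k+2}$. Let $G_1$
consist of the planes containing $e_t$, which we identify with lines in
$\R^{k+1}$. Let $G_2$ consist of the planes perpendicular to $e_t$.

\begin{defn}
A {\rm tangential structure} is a fibration $X\to G$. We write $X_1$ and $X_2$
for its restrictions to $G_1$ and $G_2$. An {\rm $X$-structure} on a surface in
$\R^{k+2}$ is a lift of its Gauss map to $X$. For a fibration $Y\to G_1$, a
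{\rm $Y$-structure} on a curve in $\R^{k+1}$ is defined in the same way.
\end{defn}

Any map to $G$ or $G_1$ is tacitly replaced by an equivalent fibration. Taking
a single point, namely the $(z,t)$ plane, gives {\it framings}. Little cubes
rescale coordinates and so move tangent planes. To let them act on structures,
we replace $\pi\maps X\to G$ by the equivalent fibration
$(g,\xi)\mapsto g\pi(\xi)$, where $g$ runs over the contractible group of
positive diagonal matrices.

A {\it tangle} is a compact structured 1-manifold in a box $(0,1)^k\times[0,a]$,
with boundary in the top and bottom, and a product near them. A {\it 2-tangle}
is a compact $X$-structured surface with corners in
$(0,1)^k\times[0,a]\times[0,b]$. It is required to be a product near each of the
faces $z=0,a$ and $t=0,b$, and to be constant in time along $z=0,a$. Its slices
at $t=0$ and $t=b$ are tangles with $X_1$-structure, its source and target.

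Gluing in the $z$ and $t$ directions makes the spaces of 2-tangles into a
2-fold Segal space $\T^X$, on which the little $k$-cubes act by disjoint union.
This is the standard construction \cite[Section 4.4]{Lurie}, \cite{SP2}. Its
homotopy 2-category has finite structured subsets of the cube as objects,
tangles as 1-morphisms, and isotopy classes of 2-tangles rel boundary as
2-morphisms. A map from $\T^X$ to $\C$ is the same as a functor from this
2-category, so we use the same name for both. For $k=2$ and $X=G$, the
2-category of \cite{BL} is a semistrict model for it.

Similarly, $Y$-structured tangles form a Segal space $\T_1^Y$, and $\T_1^{X_1}$ is
the part of $\T^X$ of degree zero in the time direction. We shall use two
things without comment. Straightening a manifold near a regular level is a
contractible choice, and structures can be carried along isotopies by homotopy
lifting.

\subsection{$\T^X$ has duals} \label{planar}

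Let $P_0$ be the $(y,z)$ plane, and let $\xi\in X$ lie over it. The unit sphere
of $\R^3=P_0\oplus\R e_t$ with $-e_t$ removed is contractible. So the map
$\nu\mapsto\nu^\perp$ from it to $G$ has a lift $s$ to $X$ with $s(e_t)=\xi$,
unique up to a contractible choice. Composing with $s$ puts a structure on
every cooriented curve in $P_0$, and on every cooriented surface in $\R^3$ whose
normal avoids $-e_t$. We call such tangles and 2-tangles {\it planar}. These
structures are compatible with gluing and with isotopies through planar
2-tangles. Rescaling changes them only by a canonical homotopy.

Let $A$ and $B$ be the points with normals $e_y$ and $-e_y$. There are planar
caps and cups
\[ i\maps I\to A\ten B,\quad e\maps B\ten A\to I,\quad
   i'\maps I\to B\ten A,\quad e'\maps A\ten B\to I, \]
with $i$ inverse to $e$ and $i'$ inverse to $e'$. There are also a planar birth,
two saddles and a death:
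\[ 1_I\tto ie',\qquad e'i\tto 1_{A\ten B},\qquad
   1_{B\ten A}\tto ei',\qquad i'e\tto 1_I. \]
The first two exhibit $i\dashv e'$ and the last two exhibit $e\dashv i'$.
Indeed, each side of a triangle identity that is not already an identity
consists of a pair of critical points that cancel by a planar isotopy. What
remains is the trace of a loop of arcs in a square. This loop is trivial,
since the space of such arcs with fixed ends is contractible \cite{Smale}.

\begin{lem} \label{duals}
$\T^X$ has duals.
\end{lem}

Proof - Every object is equivalent to a tensor product of points. Every tangle
is isomorphic to a composite of equivalences and of caps and cups tensored with
objects. Points, caps and cups are contractible. So each structured point is
equivalent to $A$ for one choice of $s$ and to $B$ for another. Likewise, up to
equivalences, each cap has the form $i$ and also the form $i'$, and each cup has
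the form $e$ and also the form $e'$. The dualities and adjunctions above now
give everything required. \qed

\section{The Universal Property of Structured 1-Tangles}

We start from the main theorem of \cite{AF}.

\begin{thm}[Ayala--Francis] \label{AF}
Let $k\ge1$, and let $\mathcal R$ be a $k$-tuply monoidal $(\infty,1)$-category
in which every object has a dual on each side. Evaluation at the point is an
equivalence $\Fun(\T_1^{\fr},\mathcal R)\to\mathcal R^\sim$.
\end{thm}

A functor from $\T_1^Y$ to $\C$ lands in the $(2,1)$-category $\C^{(1)}$ obtained
by discarding noninvertible 2-morphisms. For a line $\ell\in G_1$, viewed as a
one-point space over $G_1$, put
\[ \OO(\ell)=\Fun(\T_1^{\{\ell\}},\C). \]
This is a local system of spaces on $G_1$, with fiber $\C^\sim$ by Theorem
\ref{AF}. Restriction to the points of $Y$ gives a natural map from
$\Fun(\T_1^Y,\C)$ to the space of sections $\Gamma(Y;\OO)$. We show in two steps
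that it is an equivalence. The first uses the familiar 2-category of families
\cite[Section 3.2]{Lurie}, \cite{Hau}.

\begin{lem} \label{finite}
The map $\Fun(\T_1^Y,\C)\to\Gamma(Y;\OO)$ is an equivalence when $Y$ is a finite
set.
\end{lem}

Proof - Since $G_1$ is connected, we may take $\T_1^Y$ to consist of framed
tangles whose components are colored by $Y$. Define a $(2,1)$-category
$\Fam(\C)$ as follows. An object is a finite family $(A_s)_{s\in S}$ of objects
of $\C$. A morphism is a span $S\leftarrow N\to S'$ of finite sets, together
with a morphism $A_s\to A'_{s'}$ for each element of $N$ over $(s,s')$. A
2-morphism is an isomorphism of spans together with a family of
2-isomorphisms. The product of families makes $\Fam(\C)$ $k$-tuply monoidal,
and forgetting $\C$ gives a functor to the $(2,1)$-category $\Span$ of spans of
finite sets. The dual of a family is the family of duals, with units and
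counits lying over diagonal spans.

Taking sets of colorings gives a functor $\kappa\maps\T_1^{\fr}\to\Span$. It sends
a tangle $M\maps S\to S'$ to $Y^S\leftarrow Y^{\pi_0M}\to Y^{S'}$. It is $k$-tuply
monoidal because it turns gluings into pullbacks and disjoint unions into
products. A lift of $\kappa$ to $\Fam(\C)$ assigns a cell of $\C$ to each cell of
$\T_1^{\fr}$ and each coloring of it, compatibly with gluing and little cubes. In
other words it is a functor $\T_1^Y\to\C$. Applying Theorem \ref{AF} to $\Fam(\C)$
and to $\Span$, the space of lifts is the fiber of $\Fam(\C)^\sim\to\Span^\sim$
over $Y$. This fiber is $(\C^\sim)^Y$. \qed

\begin{thm} \label{dim1}
The map $\Fun(\T_1^Y,\C)\to\Gamma(Y;\OO)$ is an equivalence for every space $Y$
over $G_1$.
\end{thm}

Proof - Let $U^Y\subset\T_1^Y$ be the simplicial subspace of chains of tangles
whose composite has no closed component. It is preserved by the little cubes.
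We claim that
\begin{equation} \label{arcs}
\Fun(\T_1^Y,\C)\simeq\Fun(U^Y,\C).
\end{equation}
The localization from simplicial spaces to $(2,1)$-categories preserves finite
products. So we may ignore the cubes, and need only show that every map $Z$
from $U^Y$ to a $(2,1)$-category extends to $\T_1^Y$, uniquely up to equivalence.

Call a finite set $J$ of regular heights {\it admissible} for a tangle $M$ if
it meets every closed component. Cutting $M$ at $J$ gives pieces in $U^Y$; let
$Z(M,J)$ be the composite of their values. For $J\subset J'$, the values of $Z$
on 2-simplices give an isomorphism $Z(M,J)\cong Z(M,J')$, and its values on
3-simplices show that these isomorphisms compose correctly. Admissible sets
exist, are closed under union, and stay admissible when $M$ is perturbed. So
the maps $Z(-,J)$, each defined on an open set of tangles, glue to one map on
the space of all tangles. To obtain the isomorphism
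$Z(M_1M_2)\cong Z(M_1)Z(M_2)$, take $J$ to contain the height of gluing. To see
that it is associative, take $J$ to contain both such heights. There are no
higher conditions in a $(2,1)$-category, so we have extended $Z$. Any other
extension is identified with this one by its own isomorphisms for composites.
This proves (\ref{arcs}).

Now a structure on a disjoint union of arcs is, up to homotopy, a point in a
finite product of fibers of $Y$. Hence in each simplicial degree, and
fiberwise over $U^{G_1}$, the functor $Y\mapsto U^Y$ preserves sifted colimits.
Sifted colimits of algebras over the little cubes are computed degreewise.
By (\ref{arcs}), then, $\Fun(\T_1^Y,\C)$ takes sifted colimits in $Y$ to limits.
So does $\Gamma(Y;\OO)$. Every space over $G_1$ is built from finite sets by
filtered colimits and geometric realizations, so Lemma \ref{finite} finishes
the proof. \qed

For a unit vector $v\in\R^k$, let $m_v$ be the half great circle from $-e_z$
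through $v$ to $e_z$, mapping to $G_1$ in the obvious way. A semicircular cap or
cup in the plane of $v$ and $e_z$ has a tautological $m_v$-structure. Write
$\ten_v$ for the operation given by two cubes displaced in the direction $v$.

\begin{lem} \label{caps}
Evaluation on this cap is an equivalence from $\Gamma(m_v;\OO)$ to the space of
triples $(A,B,i)$ with $i\maps I\to A\ten_vB$ nondegenerate. The same holds for
the cup and nondegenerate morphisms $A\ten_vB\to I$.
\end{lem}

Proof - The cap is nondegenerate in $\T_1^{m_v}$, with a cup as inverse, so the
map is defined. Both spaces are equivalent to $\C^\sim$ by taking $A$: the first
because $m_v$ is contractible, and the second by (B). \qed

\section{From 1-Tangles to 2-Tangles}

Throughout this section we fix a functor $Z\maps\T_1^{X_1}\to\C$. We shall show
that its extensions to $\T^X$ correspond to nondegenerate choices of a value
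for the birth of a circle.

\subsection{The covering of 2-morphisms}

For tangles $M,M'$ in the same box with the same source and target, let
\[ H(M,M')=\Hom(Z(M),Z(M')). \]
These sets form a covering $H$ of the space of such pairs. It carries
identities, vertical and horizontal composition, and cube operations $\mu$,
lying over the corresponding operations on tangles. These are continuous.
Since the fibers are sets, they obey the unit, associative and interchange
laws exactly. For a 2-tangle $W$ we write $H(\partial W)$ for the fiber over its
source and target.

\begin{lem} \label{extensions}
The space of extensions of $Z$ to $\T^X$ is equivalent to the set of continuous
assignments $W\mapsto Z(W)\in H(\partial W)$ preserving identities, both
compositions, and the cube operations.
\end{lem}

Proof - For a simplicial space $S$, let $\Par(S)$ be the bisimplicial space
whose $(p,q)$-cells are $(q+1)$-tuples of $p$-simplices with the same vertices.
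On bisimplicial spaces whose column $p=0$ is constant, taking the row $q=0$ is
left adjoint to $\Par$. Both functors preserve products, so the adjunction
passes to algebras over the little cubes. Thus an extension of $Z$ is a lift
of the resulting map $\T^X\to\Par(\C^{(1)})$ through $\C\to\Par(\C^{(1)})$.

The fibers of the last map are products of sets of 2-morphisms. So the lifts
form a set, and a lift is a family of sections of coverings, one for each
$(p,q)$, compatible with the simplicial and cube operations. By the Segal
conditions this amounts to a section for $p=q=1$ with the stated properties.
\qed

\subsection{Local 2-morphisms}

A handle is attached inside a small ball, which may be linked with the rest of
the tangle. So we first show that 2-morphisms can be applied inside any ball.

A {\it local pair} consists of structured 1-manifolds $m,m'$ in the closed unit
ball of $\R^{k+1}$, transverse to the boundary and equal near it. A {\it context}
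$K$ for the pair places the ball in the interior of a box, by a translation and
a positive diagonal matrix, and supplies a tangle in the complement that fits
with $m$. We write $K[m]$ and $K[m']$ for the resulting tangles. We call $K$ a
{\it collar} if the part of the box outside the ball can be identified with a
collar on the sphere so that $K$ consists of product arcs. Every local pair has
a collar.

\begin{defn}
A {\rm local 2-morphism} $\alpha\maps m\tto m'$ is a continuous choice of an
element $K[\alpha]\in H(K[m],K[m'])$ for every context $K$, such that
\[ (fKg)[\alpha]=1_f\,K[\alpha]\,1_g,\qquad
   \mu(K,n_2,\dots,n_r)[\alpha]=\mu(K[\alpha],1_{n_2},\dots,1_{n_r}) \]
for all tangles $f,g,n_2,\dots,n_r$ for which these make sense.
\end{defn}

\noindent By isotopy extension, local 2-morphisms form a covering of the space
of local pairs.

\begin{lem} \label{local}
If $K_0$ is a collar, $\alpha\mapsto K_0[\alpha]$ is a bijection from local
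2-morphisms $m\tto m'$ to $H(K_0[m],K_0[m'])$. Local 2-morphisms applied in
disjoint balls commute.
\end{lem}

Proof - Put $n=K_0[m]$ and $n'=K_0[m']$. Let $\mathcal L$ be the space of contexts
for the whole box of $K_0$. A point $L\in\mathcal L$ places this box as
$c\times[z_0,z_1]$ inside a larger one, and supplies a tangle outside it that
fits with $n$. Filling in the collar is a weak equivalence from $\mathcal L$ to the
space of contexts for the ball, so we may work with $\mathcal L$.

A {\it window} for $L$ is a slab $z_-\le z\le z_+$ containing the small box and
bounded by regular heights, together with disjoint little cubes
$c,c_2,\dots,c_r$ whose interiors contain the part of the tangle in the slab. A
window gives a decomposition
\[ L[n]=f\,\mu(pnq,n_2,\dots,n_r)\,g. \]
Given $\beta\in H(n,n')$, any local 2-morphism $\alpha$ with $K_0[\alpha]=\beta$
must then have the value
\begin{equation} \label{window}
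1_f\,\mu(1_p\beta1_q,1,\dots,1)\,1_g
\end{equation}
at $L$. This value does not depend on the window. Indeed, given two windows, we
can shrink both slabs to their intersection by the interchange law, and then
pass to the pairwise intersections of the cubes by associativity of $\mu$. A
window persists when $L$ is perturbed, so (\ref{window}) is a continuous section
over the open set $\mathcal L'$ of contexts that have a window.

We claim that $(\mathcal L,\mathcal L')$ is 1-connected. Take a path $L_\tau$ in
$\mathcal L$, and let $z_*$ be the middle height of the small box. After a small
perturbation, the height function has finitely many critical points on each
$L_\tau$, so each $L_\tau$ meets the level $z_*$ in a finite set. Now squeeze the
small box towards this level, filling the space it vacates with straight
strands. This preserves any existing windows. For each $\tau$, enclose the
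finitely many points at height $z_*$ outside $c$ in disjoint cubes, and choose
regular heights close to $z_*$. Once the small box is thin enough this is a
window, for $\tau$ and for nearby parameters. By compactness one thickness
serves for the whole path. The same argument moves a single point into
$\mathcal L'$, and the claim follows.

So (\ref{window}) extends uniquely over $\mathcal L$. The two equations required
of a local 2-morphism can be checked when $L$ has a window, with its bounding
heights regular for the other tangles involved. There they follow from
associativity and interchange. Letting the small box grow to fill the large
one shows that the value at $K_0$ is $\beta$. This proves the bijection.

Finally, by an isotopy we may put two disjoint balls on opposite sides of a
regular height. Commutation is then the interchange law. \qed

\subsection{Morse 2-tangles}

From now on, `critical point' means a critical point of $t$. The 2-tangles with
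no critical points deformation retract onto the identity 2-tangles. So there
is a unique continuous assignment $V\mapsto Z(V)$ on them that preserves
identities. The 2-morphism $Z(V)$ is invertible, being transport along the
isotopy that $V$ traces out.

\subsubsection{Normal forms}

Fix a radial bump function $\chi$ on the unit ball, equal to $1$ for
$|v|\le1/2$ and to $0$ near the boundary, and fix a small $\delta>0$. For
$P\in G_2$ and a quadratic form $Q$ on $P$ with eigenvalues $\pm1$, consider
\[ h=\{(v,t)\colon v\in P,\ |v|\le1,\ |t|\le\delta,\ Q(v)=\chi(v)t\}. \]
This is a disc with one critical point, constant in time near the boundary of
the ball. With an $X$-structure, we call it a {\it model}. Let $J_j$ be the space
of models of index $j$. Since discs are contractible,
\[ J_0\simeq X_2\simeq J_2,\qquad
   J_1\simeq\{(\xi,\ell)\colon\xi\in X_2,\ \ell\mbox{ a line in the plane of }\xi\}, \]
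where $\ell$ is the negative eigenspace. Let $H_j$ be the covering of $J_j$ given
by local 2-morphisms from the first slice of a model to its last.

A 2-tangle is {\it Morse} if its critical points are nondegenerate and occur
at distinct times. A {\it normal form} is a decomposition
\[ V_0\cdot K_1[h_1]\cdot V_1\cdots K_r[h_r]\cdot V_r, \]
where the $h_n$ are models, possibly rescaled in time, and the $V_n$ have no
critical points.

\begin{lem} \label{normal}
The map from the space of normal forms to the space of Morse 2-tangles is a
weak equivalence.
\end{lem}

Proof - We deform a Morse 2-tangle $W$ into normal form. Consider a critical
point with tangent plane $P$ and time $t_0$. Forgetting $t$ embeds a
neighborhood of it in $\R^{k+1}$. The Morse lemma with parameters parametrizes
the image by a germ of an embedding $P\to\R^{k+1}$ in which $t=t_0+Q(v)$. We take
the derivative of this germ to be the positive self-adjoint map of $P$ that
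gives $Q$ eigenvalues $\pm1$. By rescaling and then linear interpolation, the
germ is isotopic to the inclusion of $P$. Extend this isotopy to the box, and
apply it to $W$ at times near $t_0$. This does not change the function $t$ on
$W$. Afterwards $W$ is the graph of $Q$ over a small ball.

Transfer $\chi$ to this ball and extend it by zero. For $t$ very near $t_0$,
replace $W$ by
\[ \{(w,t)\colon(w,\,t_0+\chi(w)(t-t_0))\in W\}, \]
deforming to this surface by interpolating between $1$ and $\chi$, with a cutoff
in time. No new critical points appear, because the slice of $W$ at $t_0$ is
regular away from the center of the ball. Near time $t_0$ the result is $K[h]$
for some context $K$.

All these choices can be made continuously over a compact family. Suppose part
of the family is already in normal form. We may deform its balls to be round.
Then, since $Q$ is homogeneous, the deformation can be chosen there to do
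nothing but shrink the balls, so that it stays among normal forms. This proves
the lemma. \qed

Thus each critical point of a Morse 2-tangle $W$ determines a model, up to a
contractible choice. Given local 2-morphisms $\alpha_1,\dots,\alpha_r$ for these
models, we obtain an element
\[ [W;\alpha_1,\dots,\alpha_r]\in H(\partial W). \]
It is characterized by being continuous and equal on normal forms to
\[ Z(V_0)\cdot K_1[\alpha_1]\cdot Z(V_1)\cdots K_r[\alpha_r]\cdot Z(V_r). \]
This bracket respects vertical composition. It also respects horizontal
composition and cube operations with identities, as one checks on normal
forms. In particular, for a Morse surface inside a ball, constant in time near
the boundary, the brackets in all contexts form a local 2-morphism.

\subsubsection{Cancellation}

Let $u$ be a unit vector in $P\in G_2$. Write $v_1$ for the coordinate along $u$
and $v_2$ for a perpendicular coordinate on $P$. For $|\lambda|\le\delta$ consider
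the surfaces in the ball given by
\[ C^\pm_\lambda\colon\qquad v_1^3\pm v_2^2=\chi(v)(t+\lambda v_1),\qquad|t|\le\delta. \]
For $\lambda<0$ they have no critical points. For $\lambda>0$, the surface
$C^+_\lambda$ has a birth followed by a saddle with negative direction $u$, while
$C^-_\lambda$ has a saddle with positive direction $u$ followed by a death. For
either sign, the space of such families with $X$-structure is equivalent to the
circle bundle
\[ X_{12}=\{(\xi,u)\colon\xi\in X_2,\ u\mbox{ a unit vector in the plane of }\xi\}. \]

Given sections $\alpha_0,\alpha_1,\alpha_2$ of $H_0,H_1,H_2$, the bracket assigns a
value to every Morse 2-tangle. We say that the sections {\it cancel} if, for
every structured family $C^\pm$, transport along $\lambda$ carries the local
2-morphism of $C^\pm_{-\delta}$ to that of $C^\pm_\delta$.

\begin{lem} \label{cerf}
Extensions of $Z$ correspond bijectively to cancelling triples of sections.
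\end{lem}

Proof - An extension gives sections by $K[\alpha_j(h)]=Z(K[h])$. By Lemmas
\ref{extensions} and \ref{normal}, its value on a Morse 2-tangle is the bracket.
Every 2-tangle can be perturbed to a Morse one, so the sections determine the
extension. They cancel by continuity in $\lambda$.

Conversely, take a cancelling triple, and define $Z(W)$ by the bracket when $W$
is Morse. This extends continuously to all 2-tangles provided it commutes with
transport along every path with Morse endpoints. A small perturbation of the
function $t$ preserves embeddedness. So by Cerf theory \cite{Cerf} we may assume
that the path fails to be Morse at only finitely many parameters, each of one
of two kinds.

In the first kind, two nondegenerate critical points exchange their order in
time. Apply the deformation of Lemma \ref{normal} at both points, throughout a
short piece of the path. That piece then exchanges two models in disjoint
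balls, and the values agree by Lemma \ref{local}.

In the second kind, there are local coordinates on the surface in which
$t=t_0(\lambda)+v_1^3-\lambda v_1\pm v_2^2$, where $\lambda$ is a parameter along the
path. Rescale $v_1,v_2,\lambda$ and time so that the coordinate patch contains the
unit disc. Use this chart in place of the Morse chart in the proof of Lemma
\ref{normal}, isotoping it to a similarity onto a disc in $P$. A short piece of
the path then becomes $V\cdot K[C^\pm_\lambda]\cdot V'$ with $V,V'$ Morse. The values
agree because the sections cancel.

So $Z(W)$ is defined and continuous for all $W$. It preserves identities,
vertical composition, and the other operations when all inputs but one are
identities, since the bracket does. For a general horizontal composite, deform
the pair $(W,W')$ to $(W\cdot1,1\cdot W')$ and use the interchange law. The cube
operations are handled in the same way. Now apply Lemma \ref{extensions}. \qed

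\subsection{Verifying the cancellation conditions}

For $\xi$ over $P_0$ we use the planar tangles of Section \ref{planar}, keeping the
names $A,B,i,e,i',e'$ for their images under $Z$. The models and the families
$C^\pm$ lying in $P_0$ are planar, since their normals can be taken to have
$t$-component $\chi\ge0$. By Lemma \ref{local}, the value of a section $\alpha_0$ at
$\xi$ is a 2-morphism $\eta\maps1_I\tto ie'$.

\begin{defn}
A section $\alpha_0$ of $H_0$ is {\rm nondegenerate} if, for every $\xi$ over
$P_0$, this 2-morphism $\eta$ is the unit of an adjunction $i\dashv e'$.
\end{defn}

\begin{thm} \label{birth}
Extensions of $Z$ to $\T^X$ correspond bijectively to nondegenerate sections of
$H_0$.
\end{thm}

Proof - The section given by an extension is nondegenerate, since the birth is
a unit in $\T^X$. By Lemma \ref{cerf}, it remains to show that a nondegenerate
$\alpha_0$ belongs to exactly one cancelling triple. The space of pairs $(P,u)$ is
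connected, so every component of $X_{12}$ contains a point $(\xi,e_z)$ with $\xi$
over $P_0$.

{\it (i) Saddles.} The rule $\alpha\mapsto[C^+_\delta;\alpha_0,\alpha]$ is a map of
coverings of $X_{12}$. Its domain is the pullback of $H_1$ along the double cover
$X_{12}\to J_1$. Consider it at the points $(\xi,\pm e_z)$ over $P_0$. By Lemma
\ref{local} the domain at both points is $\Hom(e'i,1_{A\ten B})$. For $u=e_z$ the
slices of $C^+_\delta$ show a cup, below which a circle is born and then merges
with it. For $u=-e_z$ they show a cap, with the circle born above it. So up to
planar isotopy the two maps are
\[ \alpha\mapsto(e'\eta)\cdot(\alpha e'),\qquad\alpha\mapsto(\eta i)\cdot(i\alpha). \]
As in Section \ref{planar}, $C^+_{-\delta}$ corresponds to an identity in each
case. The two cancellation conditions are therefore the two triangle
identities.

By (A), both maps are bijective, and both conditions are solved by the same
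element, the counit. Hence our map of coverings is bijective everywhere, and
there is exactly one section over $X_{12}$ satisfying the conditions for $C^+$.
Its values at $(\xi,u)$ and $(\xi,-u)$ agree at one point of each component, and
so always. It therefore descends to a section $\alpha_1$ of $H_1$.

{\it (ii) The rotated saddle is a unit.} For $\xi$ over $P_0$, let
$\sigma\maps1_{B\ten A}\tto ei'$ be the value of $\alpha_1$ on the saddle with
negative direction $e_y$. We claim that $\sigma$ is the unit of an adjunction
$e\dashv i'$. Since $\C$ has duals, $e$ has some right adjoint $e^R$, with unit
$\zeta\maps1\tto ee^R$. By (A) there is a unique $\phi\maps e^R\tto i'$ with
$\sigma=\zeta\cdot(e\phi)$, and we must show that $\phi$ is invertible.

Let $f=(i\ten A)(A\ten e)$. Composing the adjunctions $i\dashv e'$ and
$e\dashv e^R$, we find that $f$ has right adjoint $(A\ten e^R)(e'\ten A)$, with
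unit
\[ \theta=(\eta\ten A)\cdot\big((i\ten A)(A\ten\zeta)(e'\ten A)\big). \]
Since $f\cong1_A$ is an equivalence, $\theta$ is invertible. Moreover,
\[ \theta\cdot\big(f\,(A\ten\phi)(e'\ten A)\big)
   =(\eta\ten A)\cdot\big((i\ten A)(A\ten\sigma)(e'\ten A)\big). \]
The right side is the value of the planar 2-tangle in which a circle is born to
the left of a strand and then merges with it. Up to isotopy through Morse
2-tangles this is $C^+_\delta$ with $u=-e_y$. By (i) its value equals that of a
2-tangle with no critical points, so it is invertible. Hence
$f\,(A\ten\phi)(e'\ten A)$ is invertible. As $f$ is an equivalence,
$(A\ten\phi)(e'\ten A)$ is invertible, and by (B) so is $\phi$.

{\it (iii) Deaths.} The rule $\alpha\mapsto[C^-_\delta;\alpha_1,\alpha]$ is again a map
of coverings of $X_{12}$. At $(\xi,e_z)$ the slices of $C^-_\delta$ show a cap, from
which a circle splits off above and then dies. So the map is
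\[ \Hom(i'e,1_I)\to\Hom(i',i'),\qquad\alpha\mapsto(i'\sigma)\cdot(\alpha i'), \]
which is bijective by (ii) and (A). There is thus exactly one section over
$X_{12}$ satisfying the conditions for $C^-$. The fibers of $X_{12}\to J_2$ are
circles, hence connected, so it descends to a section $\alpha_2$ of $H_2$. \qed

\section{The Universal Property of Structured 2-Tangles}

We now combine Theorems \ref{dim1} and \ref{birth} by cutting the Grassmannian
into two pieces.

A plane not containing $e_t$ is the graph of a linear functional on a unique
$P\in G_2$. As the functional tends to infinity in the direction of a unit
vector $u\in P$, its graph tends to the point of $G_1$ given by the line
$u^\perp\subset P$. So $G$ is obtained from $G_1$ by attaching a disc bundle over
$G_2$. Writing $G_{12}$ for the space of pairs $(P,u)$, we see that $G$ is the
homotopy pushout of
\[ G_1\longleftarrow G_{12}\longrightarrow G_2,\qquad
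   u^\perp\leftarrow(P,u)\rightarrow P. \]
The Gauss map of a birth in the plane $P$ is the characteristic map of the disc
over $P$.

Let $S(P)$ be the unit circle of $P$, mapping to $G_1$ by $u\mapsto u^\perp$. A
round circle $O_P$ in $P$ has a tautological $S(P)$-structure. Consider the
local system on $G_2$ whose fiber at $P$ is the space of pairs
\[ Z\in\Fun(\T_1^{S(P)},\C)\simeq\Gamma(S(P);\OO),\qquad\eta\maps1_I\tto Z(O_P). \]
If $P$ contains $e_z$, then $O_P$ is a cap followed by a cup, and we may ask
that $\eta$ be the unit of an adjunction. This condition is invariant under
transport among such planes. These planes form a connected subspace of $G_2$
whose fundamental group surjects onto that of $G_2$: for $k=1$ both are points,
and for $k\ge2$ the group $\pi_1G_2=\mathbb Z/2$ is generated by a half turn about
the $z$ axis. So the condition selects a union of components $\D(P)$ in every
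fiber, and these form a local system $\D$ on $G_2$.

\begin{lem} \label{glue}
For each $(P,u)\in G_{12}$, evaluation at $u$ is an equivalence
$\D(P)\to\OO(u^\perp)$.
\end{lem}

Proof - As $G_{12}$ is connected, we may take $P=P_0$ and $u=-e_y$. Cut $S(P_0)$
at $\pm e_y$ into two half circles. By Lemma \ref{caps}, $\D(P_0)$ is the space of
tuples $(A,B,i,e',\eta)$ in which $i\maps I\to A\ten B$ and $e'\maps A\ten B\to I$
are nondegenerate and $\eta$ is a unit for $i\dashv e'$. The map in question
picks out $A$. By (C), the nondegeneracy of $e'$ follows from the other
conditions. Given $A$, the choice of $(B,i)$ is contractible by (B), and then
the choice of $(e',\eta)$ is contractible by (A). \qed

So $\OO$ and $\D$ agree over $G_{12}$. They glue to a local system $\E$ on $G$,
with fiber $\C^\sim$, which is natural in $\C$. We can now prove our main result.

\begin{thm} \label{main}
Let $k\ge1$, and let $\C$ be a $k$-tuply monoidal 2-category with duals. For
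every tangential structure $X\to G$ there is an equivalence
\[ \Fun(\T^X,\C)\simeq\Gamma(X;\E), \]
natural in $X$ and $\C$. In particular, evaluation at the point is an
equivalence
\[ \Fun(\T^{\fr},\C)\simeq\C^\sim, \]
so framed 2-tangles in $k+2$ dimensions form the free $k$-tuply monoidal
2-category with duals on one object.
\end{thm}

Proof - Pulling back the decomposition of $G$, we see that $X$ is the homotopy
pushout of $X_1\leftarrow X_{12}\to X_2$. If we identify $X_2$ with the space
$J_0$ of structured births, the map $X_{12}\to X_1$ records the structure on
their boundary circles. Thus
\[ \Gamma(X;\E)\simeq\Gamma(X_1;\OO)\times_{\Gamma(X_{12};\OO)}\Gamma(X_2;\D). \]
Restricting a functor to 1-tangles and evaluating it on births gives a natural
map from $\Fun(\T^X,\C)$ to this space. By Theorem \ref{dim1}, both spaces lie
over $\Fun(\T_1^{X_1},\C)$. The fiber of the first over $Z$ is the set of
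extensions of $Z$. The fiber of the second is the set of nondegenerate sections
of $H_0$. By Theorem \ref{birth} our map is a bijection on these fibers, so it is
an equivalence.

When $X$ is the point given by the $(z,t)$ plane, it lies in $G_1$, and
$\Gamma(X;\E)$ is the fiber of $\OO$ there. This is $\C^\sim$, by evaluation at the
point. Finally, $\T^{\fr}$ itself has duals by Lemma \ref{duals}. \qed

Equivalently, the loop space $\Omega G$ acts on $\C^\sim$, and for connected $X$ the
functors out of $\T^X$ are the homotopy fixed points of $\Omega X$. By Lemma
\ref{duals}, a target that lacks duals can be replaced by its largest
sub-2-category with duals.

\section{2-Tangles in 4 Dimensions}

Now let $k=2$, write $x$ for $x_1$, and let $R$ be the braiding of $\C$. For an
object $A$, let $A^*$ be a dual, with inverse morphisms $i\maps I\to A\ten A^*$ and
$e\maps A^*\ten A\to I$. Each functor below gives an invariant of knotted surfaces
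in $\R^4$, since these are the endomorphisms of $1_I$.

\subsection{Oriented 2-tangles}

\begin{cor}
The space of braided monoidal functors from oriented 2-tangles to $\C$ is
equivalent to the space of objects $A$ equipped with:
\begin{enumerate}
\item a 2-isomorphism $i\tto iR_{A,A^*}R_{A^*,A}$;
\item a 2-morphism $1_I\tto iR_{A,A^*}e$ that is the unit of an adjunction
$i\dashv R_{A,A^*}e$.
\end{enumerate}
\end{cor}

Proof - Here $X$ is the Grassmannian of oriented planes, so $X_1$ and $X_2$ are
both 2-spheres. The sphere $X_1$ is the union of the half circles $m_v$ for
$v\in S^1$. By Lemma \ref{caps}, a section of $\OO$ over it is a pair of objects
$A,A^*$ with a continuous family of nondegenerate morphisms $I\to A\ten_vA^*$.
Transport once around $S^1$ composes such a morphism with the double braiding.
So the family amounts to $i$ and item 1.

Since $X_2$ is simply connected, a section of $H_0$ is an element of one fiber.
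A half turn shows that the cup closing $i$ to a circle is isotopic to
$R_{A,A^*}e$. So a nondegenerate section is item 2, and Theorems \ref{dim1} and
\ref{birth} apply. \qed

\subsection{Unframed unoriented 2-tangles}

Here $X=G$, so $X_1$ and $X_2$ are projective planes. The space $X_1$ has a vertex,
an edge $m_{e_y}$, and a 2-cell swept out by the $m_v$ as $v$ makes a half turn. By
Theorem \ref{dim1} and Lemma \ref{caps}, a functor on unoriented 1-tangles is
therefore an object $A$, a nondegenerate $i\maps I\to A\ten A$, and a
2-isomorphism $w\maps i\tto iR_{A,A}$. The last is the value of the Reidemeister I
move on a cap, called the `writhing' in \cite{BL}. The functor so determined
sends the cup to an inverse $e$ of $i$. It sends the Reidemeister I move on the
cup to a 2-isomorphism $w'\maps e\tto R_{A,A}e$.

\begin{cor}
The space of braided monoidal functors from unframed unoriented 2-tangles to
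$\C$ is equivalent to the space of triples $(A,i,w)$ as above, equipped with a
unit $\eta\maps1_I\tto ie$ for an adjunction $i\dashv e$ such that
\[ \eta\cdot(we)=\eta\cdot(iw'). \]
\end{cor}

Proof - A section of $H_0$ is an element $\eta$ of the fiber over $P_0$ that is
fixed by a half turn of the circle about the $z$ axis. Turning first the cap
and then the cup, this loop acts as $(we)\cdot(iw')^{-1}$. Now apply Theorem
\ref{birth}. \qed

This equation is the movie move that carries a branch point over the birth of
a circle, relation 27 in \cite{BL}. All the other movie moves are consequences.

\subsection{Normally framed 2-tangles}

Baez and Dolan's original `framed oriented' tangles carry a trivialization of
the normal bundle. For these, $X$ is the Stiefel manifold $\mathcal V$ of
orthonormal pairs in $\R^4$, mapping to $G$ by the orthogonal complement. Taking
the first vector gives a fibration $\mathcal V\to S^3$, whose fiber over $e_x$ we
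call $S^2$. Thus an $S^2$-structure is a normal framing together with a
nullhomotopy of its first vector, viewed as a map to $S^3$. An oriented surface
whose projection along the $x$ axis is an immersion has such a structure, its
blackboard framing.

Use polar coordinates $(\rho,\varphi)$ about the center of the $(z,t)$ square. In
the half space with coordinates $(x,y,\rho)$, take an arc that agrees with the
$\rho$ axis except for one Reidemeister I curl, and rotate it through all angles
$\varphi$. With its blackboard framing, this disc is an endomorphism of the
identity 1-morphism of a point in $\T^{S^2}$. We call it the {\it spun curl}. In
the notation of \cite{BL} it is $i_b\cdot i_b^*$, where $b$ is the curl and $i_b$ is
the framed Reidemeister I move.

\begin{cor}
The space $\Fun(\T^{S^2},\C)$ is equivalent to the space of objects $A$ equipped
with an isomorphism between the left and right adjoints of $e$. The space
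$\Fun(\T^{\mathcal V},\C)$ is the union of those components on which the spun curl is
sent to the identity. This condition does not always hold.
\end{cor}

Proof - Each hemisphere of $S^2$ maps onto the disc over $P_0$. As in Lemma
\ref{glue}, a section of $\E$ over one hemisphere is determined by $A$, and by (C)
the resulting $i'$ is a right adjoint of $e$. Extending over the other hemisphere
means giving a unit $1_I\tto i'e$. This makes $i'$ a left adjoint of $e$, which
proves the first statement.

Let $F$ be the homotopy fiber of $S^2\to G$. Since $\mathcal V\to G$ has fiber $O(2)$,
\[ \pi_2F\cong\pi_3(G,S^2)\cong\pi_3(\mathcal V,S^2)\cong\pi_3S^3=\mathbb Z. \]
Up to homotopy, $\mathcal V$ is obtained from $S^2$ by attaching a 3-cell along a
generator $c$, and then cells of dimension at least 4. The fibers of $\E$ have no
homotopy above degree 2. So a section over $S^2$ extends over $\mathcal V$ if and
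only if $c$ maps to zero under $\pi_2F\to\pi_2(\C^\sim,A)$, and the space of
extensions is then contractible. The image of $c$ is the value of our functor on
the flat disc with its structure changed by $c$.

We claim that this disc is the spun curl, up to replacing $c$ by $-c$. Straighten
the curl by an isotopy, carrying $e_x$ along to a family $n$ of nowhere tangent
unit vector fields. At the end $n$ may be taken perpendicular to the $\rho$ axis,
and it winds once around this axis because the curl has writhe $\pm1$. Now spin
the isotopy. The final field on the flat disc lies in the unit circle of the
$(x,y)$ plane, so we can contract it rel boundary within that circle.
Altogether we get a map $D^2\times[0,1]\to S^3$, constant on the boundary, whose
degree is the class of the spun curl in $\pi_2F$. The preimages of $e_z$ are the
points where $n=e_\rho$ and $\varphi=0$, and, with the opposite sign, those where
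$n=-e_\rho$ and $\varphi=\pi$. So the degree is the difference between the local
degrees of $n$ over $e_\rho$ and $-e_\rho$. This is the winding number $\pm1$,
which proves the claim and the second statement.

For the last statement we take $\C=\T^{S^2}$, and adapt an argument of Takase and
Tanaka \cite{TT}. Suppose the spun curl is the identity in $\T^{S^2}$. Then there
is a loop of embedded discs, fixed near the boundary, whose Gauss map
$S^3\to G$ has image $\pm c$ in $\pi_2F$. By \cite{Smale} we may parametrize these
discs. Their tangent and normal frames then give an element $g\in\pi_3SO(4)$ with
image $\pm1$ in $\pi_3S^3$. Since the image of $\pi_3SO(3)$ in
$\pi_3SO(5)=\mathbb Z$ is $2\mathbb Z$, the image of $g$ there is odd. But this image
is the Smale invariant of the embedding $S^3\to\R^5$ obtained by closing up the
trace of the loop. Hughes and Melvin \cite{HM} showed that the Smale invariant
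of any embedding $S^3\to\R^5$ is divisible by 24, so we have a contradiction.
\qed

\section{Conclusions}

We have identified the 2-category of 2-tangles, in every positive codimension
and with any tangential structure, by a universal property. In 4 dimensions,
once one has a braided monoidal 2-category with duals, very little remains to
be checked in order to get invariants of knotted surfaces. Three things lie
beyond what we have proved.

First, one would like to allow $(\infty,2)$-categories as targets. We used the
fact that 2-morphisms form sets in order to treat $H$ as a covering, so that
only one-parameter families of time functions had to be considered. Without it
one would need control of families of every dimension, such as an embedded
version of the framed function theorem used in \cite{Lurie}.

Second, the same obstacle stands between us and the tangle hypothesis for
$n\ge3$. The decomposition of the Grassmannian in Section 5 has an analogue in
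every dimension. But already for $n=3$ the inductive step would require
knowledge of isotopies between isotopies of surfaces.

Third, our universal property makes no reference to the $*$-structures of
\cite{BL}. It would be interesting to have a unitary refinement of Theorem
\ref{main}. The last corollary suggests that for normal framings such a
refinement must include an axiom forcing the spun curl to be trivial.

\end{document}
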